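\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\OOO}{\mathscr O}\newcommand{\LLL}{\mathscr L}
\newcommand{\Bim}{\operatorname{Bim}}\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\GL}{\operatorname{GL}}\newcommand{\ab}{\mathrm a}
\newcommand{\ct}{\chi_{\mathrm{top}}}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\title[Finite groups of bimeromorphic selfmaps]{Finite groups of bimeromorphic selfmaps of compact complex threefolds}
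\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Without any K\"ahler assumption, we classify compact complex threefolds with non-Jordan group of bimeromorphic selfmaps among those that map meromorphically onto a curve or a surface. For all other threefolds we prove Jordan property when a modified Euler characteristic is non-zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The group $\Bim(X)$ of bimeromorphic selfmaps of a compact complex manifold $X$ is usually far from linear. One can still ask whether its finite subgroups behave like those of $\GL_n(\CC)$.

\begin{definition}[\cite{Po}]
A group is \emph{Jordan} if, for some constant $J$, each of its finite subgroups has a normal abelian subgroup of index at most $J$.
\end{definition}

Dropping the word ``normal'' gives an equivalent notion. By the work of Serre, Zarhin, Popov, Prokhorov and Shramov, a compact complex surface $S$ has non-Jordan group $\Bim(S)$ exactly when it is bimeromorphic to $E\times\PP^1$ with $E$ elliptic, see \cite{PS21}. In dimension three the answer is known for algebraic varieties, and hence for Moishezon manifolds.

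\begin{theorem}[{\cite[Theorem 1.8]{PS18}}]\label{thm:alg}
A complex algebraic threefold has non-Jordan birational automorphism group exactly when it is birational to $E\times\PP^2$ with $E$ elliptic, or to $S\times\PP^1$, where the surface $S$ is abelian, bielliptic, or of Kodaira dimension $1$ with Zariski locally trivial Jacobian fibration.
\end{theorem}

For K\"ahler threefolds there is the following necessary condition. The uniruled case is due to Prokhorov and Shramov. The non-uniruled case was begun by them and completed by Golota.

\begin{theorem}[\cite{PS20}, \cite{PS22}, \cite{Go}]\label{thm:kahler}
If $X$ is a non-algebraic compact K\"ahler threefold and $\Bim(X)$ is not Jordan, then $X$ is bimeromorphic to the projectivization of a rank $2$ vector bundle on a two-dimensional torus of algebraic dimension $1$.
\end{theorem}

Beyond the K\"ahler setting only special classes have been treated. These include manifolds of Kodaira dimension at least $\dim X-2$ \cite{Lo}, certain $\PP^1$-bundles \cite{BZ}, and biholomorphic automorphisms in Fujiki's class $\mathcal C$ \cite{MPZ}. The tools behind Theorem~\ref{thm:kahler} are not available in general: cycle spaces need not be compact, and there is no minimal model program.

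Call a compact complex threefold \emph{fibred} if it has a dominant meromorphic map to a compact curve or surface. All threefolds with a non-constant meromorphic function are fibred, and so are all uniruled threefolds (Lemma~\ref{lem:uniruled}). Our main result is the following.

\begin{theorem}\label{thm:main}
Let $X$ be a fibred compact complex threefold which is not Moishezon. The group $\Bim(X)$ is not Jordan if and only if $X$ is bimeromorphic to $\PP_S(\OOO_S\oplus\LLL)$, where $S$ is a two-dimensional complex torus of algebraic dimension $1$ and $\LLL\in\Pic^0(S)$.
\end{theorem}

A threefold which is not fibred has algebraic dimension $0$, so it contains only finitely many prime divisors \cite{FF}. For any threefold of algebraic dimension $0$ put
\[
e(X)=\ct(X)-\sum_D\,(2-2g_D).
\]
Here $D$ runs over the prime divisors bimeromorphic to the product of $\PP^1$ with a curve, and $g_D$ is the genus of that curve. We will see that $e(X)$ is a bimeromorphic invariant.

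\begin{theorem}\label{thm:euler}
If $X$ is a compact complex threefold of algebraic dimension $0$ and $e(X)\ne0$, then $\Bim(X)$ is Jordan.
\end{theorem}

For instance, this applies to every threefold without divisors whose Euler characteristic is non-zero. Together with Theorem~\ref{thm:alg}, the two results give a statement about all threefolds.

\begin{corollary}\label{cor:all}
Let $X$ be a compact complex threefold such that $\Bim(X)$ is not Jordan. Then one of the following holds.
\begin{enumerate}
\item The threefold $X$ is listed in Theorem~\ref{thm:alg} or Theorem~\ref{thm:main}. In particular, it is bimeromorphic to a uniruled K\"ahler manifold.
\item The threefold $X$ is not fibred, and $e(X)=0$.
\end{enumerate}
\end{corollary}

We know of no example of the second kind, but we cannot exclude one. By Theorem~\ref{thm:kahler} it would not be bimeromorphic to a K\"ahler manifold.

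\begin{remark}
In Theorem~\ref{thm:main}, let $A$ be a fiber of the algebraic reduction of $S$. A power of $\LLL$ has a non-zero meromorphic section exactly when it is trivial on $A$. Thus $X$ has algebraic dimension $1$ if $\LLL|_A$ has infinite order, cf.\ \cite[Remark 1.5]{PS20}. If $\LLL|_A$ is a non-trivial torsion bundle, then $X$ has algebraic dimension $2$, while its Albanese map has just two meromorphic sections. So $X$ is not bimeromorphic to $S\times\PP^1$, and the last sentence of \cite[Theorem 1.4]{PS20} needs to be amended. Our proofs do not use Theorem~\ref{thm:kahler}.
\end{remark}

Two devices replace the K\"ahler methods. If finite groups move the base of a fibration substantially, then translates of its smooth part cover the base, and degenerate fibers can be removed. Also, finite groups can often be made to act faithfully on a fixed aspherical real manifold, where a theorem of Borel applies. Theorem~\ref{thm:euler} adapts Mundet i Riera's use of the Euler characteristic \cite{Mu} to groups that act on models with unbounded Betti numbers. Keeping track of exceptional divisors is in the spirit of \cite{LS}.

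\smallskip
Section~\ref{s:prelim} collects known results. Sections~\ref{s:surfaces} and~\ref{s:curves} deal with fibrations over surfaces and over curves. Sections~\ref{s:a2}--\ref{s:a0} prove Theorem~\ref{thm:main}, one algebraic dimension at a time. Section~\ref{s:euler} proves Theorem~\ref{thm:euler}.

Throughout, $X$ is a smooth connected compact complex threefold, $\ab(X)$ is its algebraic dimension, and $\Gamma=\Bim(X)$. We call $X$ \emph{exceptional} if it is bimeromorphic to one of the $\PP^1$-bundles of Theorem~\ref{thm:main}. A surface is \emph{ruled} if it is bimeromorphic to the product of $\PP^1$ with a curve. A \emph{fibration} is a surjective morphism with connected fibers, and a \emph{family} is a proper holomorphic submersion. We freely modify $X$ to make meromorphic maps holomorphic. If a fibration $f$ of $X$ is $\Gamma$-equivariant, then $\Gamma_f$ is the subgroup acting trivially on the base, and $\bar G$ is the image of $G\subset\Gamma$ in $\Gamma/\Gamma_f$. A \emph{very general} point of a curve is a point outside a countable set.

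\section{Preliminaries}\label{s:prelim}

A Jordan group is \emph{strongly Jordan} if its finite subgroups have a bounded number of generators. The following lemma will be used without reference.

\begin{lemma}[{see \cite[\S2]{PS21}}]
Let $1\to\Gamma'\to\Gamma_0\to\Gamma''$ be exact. If the finite subgroups of $\Gamma'$ have bounded order and $\Gamma''$ is strongly Jordan, then $\Gamma_0$ is strongly Jordan. The constants depend only on those for $\Gamma'$ and $\Gamma''$.
\end{lemma}

A finite group of bimeromorphic selfmaps acts holomorphically on a suitable smooth modification. If it fixes a point there, it acts faithfully on the tangent space, so Jordan's theorem for $\GL_n(\CC)$ applies to it.

\begin{theorem}\label{thm:surf}
Let $S$ be a compact complex surface.
\begin{enumerate}
\item The group $\Aut(S)$ is strongly Jordan. So is $\Bim(S)$ if $S$ is rational. If $S$ is minimal and non-ruled, then $\Bim(S)=\Aut(S)$ \textup{\cite{PS21}}.
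\item If $\ct(S)\ne0$, every finite subgroup of $\Aut(S)$ has an abelian subgroup of bounded index with a fixed point \textup{\cite{Mu}}.
\item For rational $S$, the bound in \textup{(2)} is an absolute constant \textup{\cite[Theorem 4.2]{PS16}}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:FL}
Let $Y$ be a compact K\"ahler manifold. Every finite subgroup of $\Aut(Y)$ has a subgroup of bounded index that lies in a compact real torus of $\Aut^0(Y)$. In particular, $\Aut(Y)$ is Jordan. If $Y$ is a non-ruled surface with $\ct(Y)\neq0$, then $\Aut^0(Y)$ is trivial.
\end{theorem}

The first assertion combines Minkowski's bound for finite subgroups of $\GL_n(\ZZ)$ with \cite{Fu} and \cite{BW}, see also \cite{Kim}. The last one holds because a non-zero vector field on a non-uniruled K\"ahler manifold has no zeros \cite{Fu}.

Call a closed real manifold \emph{polycyclic} if its components are aspherical with virtually polycyclic fundamental groups. A fiber bundle with polycyclic base and fiber is polycyclic.

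\begin{lemma}[cf.\ \cite{DS}]\label{lem:poly}
The homeomorphism group of a connected polycyclic manifold $M$ is Jordan.
\end{lemma}

\begin{proof}
For a finite group $G$ acting faithfully on $M$, the kernel of $G\to\Out(\pi_1(M))$ is abelian by the theorem of Borel and Conner--Raymond. The group $\Out(\pi_1(M))$ is arithmetic \cite{BG}, so its finite subgroups have bounded order.
\end{proof}

We use the classification of surfaces \cite{BHPV}, \cite{Te} in the following form. Ruledness and Kodaira dimension are constant in families. On a minimal non-ruled surface, $K$ has non-negative degree on every curve. A non-ruled surface with $\ct=0$ and Kodaira dimension at most $0$ contains no rational curves. It is either a Hopf surface or polycyclic (a torus, or a bielliptic, Kodaira or Inoue surface). A Hopf surface has a non-zero effective divisor in some system $|-mK|$, and its curves are smooth, elliptic and pairwise disjoint. Every other minimal non-K\"ahler surface of Kodaira dimension at most $0$ is of class VII with $K^2=-b_2\neq0$.

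The next two facts hold because meromorphic maps are locally resolved by blow ups with smooth centers, cf.\ \cite[Lemma 3.3]{PS20}.

\begin{lemma}\label{lem:mero}
\textup{(1)} A compact prime divisor contracted by a bimeromorphic map of smooth threefolds is ruled.

\textup{(2)} A bimeromorphic map of families that covers an isomorphism of their smooth bases is an isomorphism, provided that the fibers contain no rational curves.
\end{lemma}

\begin{lemma}\label{lem:glue}
Let $\Gamma$ act on an elliptic curve $C$ with infinite image in $\Aut(C)$. Let $W\to C^\circ$ be a family over a cofinite subset of $C$. Suppose that every $\gamma\in\Gamma$ lifts to an isomorphism
\[
W|_{C^\circ\cap\gamma^{-1}C^\circ}\longrightarrow W|_{\gamma C^\circ\cap C^\circ},
\]
compatibly with composition. Then $W$ extends to a family over $C$ with a holomorphic action of $\Gamma$. If $X\to C$ is an equivariant fibration, any equivariant meromorphic map $X|_{C^\circ}\dashrightarrow W$ over $C^\circ$ extends to $X$.
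\end{lemma}

\begin{proof}
All orbits in $C$ are infinite, so the sets $\gamma C^\circ$ cover $C$. Transport the family and the map to each of these sets, and glue by the given isomorphisms.
\end{proof}

\section{Fibrations over surfaces}\label{s:surfaces}

We start with rational fibers.

\begin{lemma}\label{lem:P1}
Let $\tau\colon X\to S$ be an equivariant fibration with general fiber $\PP^1$, and suppose that $\Gamma_\tau$ has finite subgroups of unbounded order. Then $X$ is bimeromorphic over $S$ to $\PP(\OOO\oplus\LLL)$ for a line bundle $\LLL$. If $\LLL$ has no non-zero meromorphic section, then a subgroup of index at most $2$ in $\Gamma$ acts by fiberwise linear meromorphic maps of $\LLL$.
\end{lemma}

\begin{proof}
There is an element of $\Gamma_\tau$ of finite order greater than $2$. Its two fixed points on a general fiber have different multipliers, so they give two meromorphic sections of $\tau$. Let $D$ be one of them. The double dual of $\tau_*\OOO(D)$ is a vector bundle of rank $2$ whose projectivization is bimeromorphic to $X$. The two sections split this bundle meromorphically into line bundles. A third section would give a meromorphic section of $\LLL$. If there is none, $\Gamma$ permutes the two sections.
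\end{proof}

\begin{lemma}[cf.\ \cite{Za}]\label{lem:theta}
If $X$ is exceptional, then $\Gamma$ is not Jordan.
\end{lemma}

\begin{proof}
The algebraic reduction $\theta\colon S\to C$ is the quotient by an elliptic curve. Let $\mathscr M$ have degree $n$ on $C$, and put $\mathscr N=\LLL\otimes\theta^*\mathscr M$. Then $X$ is bimeromorphic to $\PP(\OOO\oplus\mathscr N)$. Translations by the $n$-torsion subgroup $S[n]$ lift to $\mathscr N$. The lifts form a central extension of $S[n]$ by $\CC^*$, whose commutator pairing is the pullback of the Weil pairing under the surjection $S[n]\to C[n]$. This extension has a finite subgroup mapping onto $S[n]$, and abelian subgroups of the latter have index at least $n$.
\end{proof}

For elliptic fibers the model case is a principal bundle.

\begin{lemma}\label{lem:principal}
Let $S$ be a compact surface which is K\"ahler or has $\ab(S)=0$. Let $P\to S$ be a holomorphic principal bundle under an elliptic curve $A$. Then the group of automorphisms of $P$ commuting with $A$ is strongly Jordan.
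\end{lemma}

\begin{proof}
Let $G$ be a finite subgroup, with image $\bar G\subset\Aut(S)$. The kernel of $G\to\bar G$ lies in $A$, which bounds the number of generators.

Suppose that $S$ is K\"ahler. Fix a maximal compact torus $T\subset\Aut^0(S)$ and a free orbit $O$ of $T$. Up to bounded index, $\bar G\subset hTh^{-1}$ with $h\in\Aut^0(S)$. Then $G$ acts faithfully on $P|_{hO}$. Since $h$ is isotopic to the identity, this manifold is homeomorphic to $P|_O$, and Lemma~\ref{lem:poly} applies.

If $\ct(S)\ne0$, then up to bounded index $\bar G$ is abelian and fixes a point. The action on the fiber over this point embeds $G$ into $A\times\bar G$.

In the remaining cases $S$ is an Inoue surface or a Hopf surface. In the first case $P$ is polycyclic. In the second, $S$ has finitely many curves, so up to bounded index $\bar G$ preserves a given elliptic curve $R$. Then $G$ embeds into the Jordan group $\Aut(S)\times\Aut(P|_R)$.
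\end{proof}

\begin{lemma}\label{lem:seifert}
Let $\tau\colon X\to B$ be an equivariant fibration with elliptic general fiber, and suppose that $\Gamma_\tau$ has finite subgroups of unbounded order. Then there are a smooth modification $B_0\to B$, a principal bundle $P\to B_0$ under an elliptic curve $A$, and a subgroup $\Gamma'\subset\Gamma$ of finite index with the following property. The action of $\Gamma'$ on $B$ lifts to a homomorphism $\Gamma'\to\Bim(P)$ with finite kernel, whose image commutes with $A$.
\end{lemma}

\begin{proof}
Let $\tau$ be smooth over the Zariski open set $B^\circ$. Put $\pi=\pi_1(B^\circ)$, and let $\Lambda$ be the first homology of a fiber. By Lemma~\ref{lem:mero}(2), $\Gamma_\tau$ acts holomorphically over $B^\circ$, and a subgroup of index at most $6$ acts on the fibers by translations. Hence $(\Lambda\otimes\QQ/\ZZ)^\pi$ is infinite. It follows that $\Lambda^\pi\neq0$, since otherwise this torsion group would embed into the finitely generated group $H^1(\pi,\Lambda)$.

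Thus in a suitable basis the monodromy is unipotent and changes the period $\omega$ by integers. The bounded function $\exp(2\pi i\omega)$ extends to $B$, so it is constant. Therefore $\omega$ is constant, the monodromy is trivial, and $X|_{B^\circ}$ is a principal bundle under an elliptic curve $A$. The group $\Gamma$ normalizes the action of $A$. Let $\Gamma'$ be the kernel of its action on the group $A$.

Choose a flat model $X_0\to B_0$ of $\tau$ with $B_0$ smooth \cite{Hi}, and shrink $B^\circ$ accordingly. Every component of a fiber of $X_0$ meets some local Cartier divisor which is finite over $B_0$. So $B_0$ has a finite cover by small open sets $V_j$ over which $X_0$ has relatively ample effective divisors $H_j$. We may assume that they have the same degree $N$ on fibers. Over $V_j\cap B^\circ$ define
\[
\varphi_j(x)=\sum_{y\in H_j,\ \tau(y)=\tau(x)}(x-y)\in A,
\]
with multiplicities.

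This map is meromorphic over $V_j$. Indeed, let $L$ be the field of germs of meromorphic functions at a point of $V_j$. By relative GAGA, $X_0$ defines a curve of genus one over $L$. Its Jacobian has constant $j$-invariant, and its $3$-torsion is defined over $L$ because the monodromy is trivial. So the Jacobian is $A\otimes L$, and $\varphi_j$ is the $L$-morphism $x\mapsto[Nx-H_j]$.

The differences $\varphi_j-\varphi_k$ are constant on fibers. They are meromorphic maps $V_j\cap V_k\dashrightarrow A$, hence holomorphic. This cocycle defines $P$, and the $\varphi_j$ define a meromorphic map $X\dashrightarrow P$. Over $B^\circ$ it is the quotient by $A[N]$. So $\Gamma'$ descends to $P$, with kernel contained in $A[N]$.
\end{proof}

\begin{proposition}\label{prop:elliptic}
Let $\tau\colon X\to B$ be an equivariant fibration with elliptic general fiber, where $B$ is projective or $\ab(B)=0$. If $B$ is rational, or if $\Gamma$ acts holomorphically on $B$, then $\Gamma$ is Jordan.
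\end{proposition}

\begin{proof}
The group $\Gamma/\Gamma_\tau$ is strongly Jordan, so we may assume that Lemma~\ref{lem:seifert} applies. It suffices to show that the image of $\Gamma'$ in $\Bim(P)$ is strongly Jordan. Let $G$ be a finite subgroup of this image. As before, the number of its generators is bounded.

Let $\bar G$ act holomorphically on a smooth modification $B'\to B_0$. By Lemma~\ref{lem:mero}(2), $G$ acts holomorphically on the pullback of $P$ to $B'$. If $\bar G$ is abelian and fixes a point of $B'$, then $G$ embeds into $A\times\bar G$. By Theorem~\ref{thm:surf}(3), this settles the case of rational $B$.

Now let $\Gamma$ act holomorphically on $B$. Consider the set $\Sigma$ of points of $B$ near which $P$ is not $A$-equivariantly bimeromorphic, over $B$, to a principal bundle. It is finite and $\Gamma'$-invariant. If $\Sigma\ne\varnothing$, then up to bounded index $\bar G$ is abelian and fixes a point of $B$. An abelian group keeps a fixed point under equivariant blow ups, so we conclude as above. If $\Sigma=\varnothing$, then by Lemma~\ref{lem:mero}(2) the local bundles glue to a principal bundle over $B$ on which $\Gamma'$ acts holomorphically. Apply Lemma~\ref{lem:principal}.
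\end{proof}

\section{Fibrations over curves}\label{s:curves}

If $\ab(X)=2$, the algebraic reduction $\eta\colon X\to B$ has elliptic general fiber, and no divisor on $X$ dominates $B$, see \cite[\S12]{Ue}. In this section $f\colon X\to C$ is an equivariant fibration over a curve, of one of two kinds. Either $\ab(X)=1$ and $f$ is the algebraic reduction, or $\ab(X)=2$ and $f$ is the composition of $\eta$ with a $\PP^1$-bundle $B\to C$. In the first case the direct image of any line bundle on $X$ has rank at most $1$, because meromorphic functions are constant on fibers.

The $(-1)$-curves in the fibers of $f$ need not sweep out a closed divisor. It turns out to be enough to contract those that do.

\begin{lemma}\label{lem:model}
There are a cofinite set $C^\circ\subset C$ over which $f$ is smooth, a family $Y\to C^\circ$, and a modification $X|_{C^\circ}\to Y$ over $C^\circ$ with the following properties. Its exceptional locus is the restriction of a divisor on $X$, and every $\gamma\in\Gamma$ acts on $Y$ by an isomorphism outside finitely many fibers.
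\end{lemma}

\begin{proof}
Among the data with the first property, choose one for which $b_2(Y_t)$ is smallest. Suppose that $\gamma_t\colon Y_t\dashrightarrow Y_{\gamma t}$ fails to be an isomorphism for infinitely many $t$. After possibly inverting $\gamma$, we may assume that $\gamma_t^{-1}$ is not holomorphic for infinitely many $t$. The last exceptional curve in its minimal resolution maps onto a curve $R\subset Y_t$ with $K\cdot R<0$, and $\gamma_t$ contracts $R$.

Resolving $\gamma$ on the compact manifold $X$, we see that for all but finitely many such $t$ the curve $R$ is a component of $D_t$, where $D\subset Y$ is the image of one of finitely many prime divisors of $X$. After removing finitely many points from $C^\circ$, the curves $D_t$ are reduced, and their components vary continuously and are permuted transitively by monodromy.

If these components are disjoint $(-1)$-curves, then $D$ can be blown down, which contradicts the choice of $Y$. Otherwise every $D_t$ contains a curve $R'$ with $R'^2\geqslant0$ and $K\cdot R'<0$: it is either one component or the sum of two intersecting $(-1)$-curves.

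If $\ab(X)=1$, then Riemann--Roch gives $h^0(Y_t,mR')\geqslant2$ for large $m$. So a multiple of the total transform of $D$ on $X$ has direct image of rank at least $2$, which is impossible. If $\ab(X)=2$, then $\eta$ induces an elliptic fibration on a general $Y_t$, and $R'$ lies in a fiber. By Zariski's lemma $R'$ is proportional to this fiber, so $K\cdot R'=0$. This is again a contradiction.
\end{proof}

Given countably many finite subgroups $G\subset\Gamma$, all the groups $G\cap\Gamma_f$ embed into $\Aut(Y_t)$ for very general $t$. Failure of Jordan property is witnessed by countably many subgroups. So Theorem~\ref{thm:surf}(1) gives the following.

\begin{corollary}\label{cor:unbounded}
If $\Gamma$ is not Jordan, the images in $\Aut(C)$ of its finite subgroups have unbounded order. In particular, $C$ is rational or elliptic.
\end{corollary}

\begin{proposition}\label{prop:ruled}
Suppose that $\Gamma$ is not Jordan, $C$ is elliptic, and the general fiber of $f$ is ruled. Then $X$ is exceptional.
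\end{proposition}

\begin{proof}
By Corollary~\ref{cor:unbounded}, the image of $\Gamma$ in $\Aut(C)$ is infinite. We may assume that $C^\circ\ne C$.

\emph{Step 1: the fibers are not rational.} Suppose that they are. Since $\Aut(C)$ is strongly Jordan, $\Gamma_f$ has finite subgroups of unbounded order. By Theorem~\ref{thm:FL}, the linear algebraic group $\Aut^0(Y_t)$ contains $\CC^*$ for very general $t$. A rational $\CC^*$-surface has finitely generated Cox ring \cite{HS}, so its nef cone is rational polyhedral. Let $h_t$ be the sum of the primitive generators of its extremal rays. This class is ample.

We have $h^1(\OOO_{Y_t})=h^2(\OOO_{Y_t})=0$. So over a non-compact base curve, every monodromy invariant class in $H^2(Y_t,\ZZ)$ comes from a line bundle on the family, unique up to isomorphism. Apply this over the universal cover of $C^\circ$. By semicontinuity, a class is effective either on all fibers or on countably many. Hence parallel transport between very general fibers preserves the nef cone, and so it preserves $h_t$. Let $\mathscr H$ be the corresponding line bundle, pulled back to $X|_{C^\circ}$. By Lemma~\ref{lem:model}, the classes $h_t$ are also preserved by $\Gamma$.

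For $s\notin C^\circ$ choose $\gamma$ with $\gamma s\in C^\circ$. The transform of $\mathscr H$ by $\gamma^{-1}$ is a line bundle on $X$ over a small disc around $s$, and it is isomorphic to $\mathscr H$ over the punctured disc. So $\mathscr H$ extends to $X$. It is big on the general fiber of $f$, so $X$ is Moishezon, a contradiction.

\emph{Step 2: the torus.} The relative Albanese map takes $X|_{C^\circ}$ onto a family of curves of positive genus, namely the bases of the rulings. By Lemmas~\ref{lem:mero}(2) and~\ref{lem:glue}, it extends to a family $\theta\colon S\to C$ with a holomorphic action of $\Gamma$. We obtain an equivariant fibration $\tau\colon X\to S$ with general fiber $\PP^1$. The surface $S$ is not algebraic, since $X$ is not Moishezon \cite[Proposition 12.2]{Ue}. So $\theta$ is its algebraic reduction, all curves on $S$ are fibers of $\theta$, and $S$ is a torus or a primary Kodaira surface \cite[\S V.5]{BHPV}.

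Suppose that $S$ is a Kodaira surface. The center of $\pi_1(S)$ is the fundamental group of a fiber. Let $g\in\Aut(S)$ have finite order and trivial image in $\Out(\pi_1(S))$. It has a lift to the universal cover that commutes with $\pi_1(S)$, and a power of this lift lies in the center of $\pi_1(S)$. So the lift acts on the universal cover of $C$ by a translation of finite order, and $g$ acts trivially on $C$. As finite subgroups of $\Out(\pi_1(S))$ have bounded order, this contradicts Corollary~\ref{cor:unbounded}. Thus $S$ is a torus, and $\theta$ is the quotient by an elliptic curve $A$.

\emph{Step 3: the line bundle.} Since $\Aut(S)$ is strongly Jordan, Lemma~\ref{lem:P1} applies, and $X$ is bimeromorphic to $\PP(\OOO\oplus\LLL)$. The degree of $\LLL$ on $A$ is zero, as $S$ is not algebraic. Restriction to the fibers of $\theta$ gives a morphism $\lambda\colon C\to\Pic^0(A)$.

Suppose that $\lambda$ is not constant. Then $\LLL$ has no non-zero meromorphic section. Up to bounded index, a finite subgroup of $\Gamma$ therefore acts on $S$ by translations that lift to meromorphic linear maps of $\LLL$. The zeros and poles of these maps lie in fibers of $\theta$, so the translations preserve $\lambda$. Their image in $\Aut(C)$ then has order at most $\deg\lambda$, contrary to Corollary~\ref{cor:unbounded}.

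So $\lambda$ is constant. Its value is the restriction of some $\LLL_0\in\Pic^0(S)$. The bundle $\LLL\otimes\LLL_0^{-1}$ is pulled back from $C$, and hence $X$ is bimeromorphic to $\PP(\OOO\oplus\LLL_0)$.
\end{proof}

\section{Case $\ab(X)=2$}\label{s:a2}

\begin{proposition}\label{prop:a2}
If $\ab(X)=2$ and $\Gamma$ is not Jordan, then $X$ is exceptional.
\end{proposition}

\begin{proof}
Let $\eta\colon X\to B$ be the algebraic reduction, with $B$ minimal. By Proposition~\ref{prop:elliptic}, $B$ is ruled and not rational. So it is a $\PP^1$-bundle over a curve $C$ of positive genus, and $f\colon X\to C$ is equivariant. By Corollary~\ref{cor:unbounded}, $C$ is elliptic and $\Gamma$ has infinite image in $\Aut(C)$. In view of Proposition~\ref{prop:ruled}, it remains to exclude non-ruled fibers.

Suppose that the fibers are not ruled, and let $f$ be smooth over $C^\circ$. If $t$ and $\gamma t$ lie in $C^\circ$, then $\gamma$ maps $X_t$ onto $X_{\gamma t}$ by Lemma~\ref{lem:mero}(1). So the induced map of $B$ does not contract $B_t$. Being a birational map of $\PP^1$-bundles, it is an isomorphism near $B_t$. Lemma~\ref{lem:glue} now gives a projective model of $B$ with a holomorphic action of $\Gamma$. This contradicts Proposition~\ref{prop:elliptic}.
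\end{proof}

\section{Case $\ab(X)=1$}\label{s:a1}

In this section we assume that $\ab(X)=1$, that $\Gamma$ is not Jordan, and that $X$ is not exceptional, and we derive a contradiction. Let $f\colon X\to C$ be the algebraic reduction. By Section~\ref{s:curves}, either $C=\PP^1$, or $C$ is elliptic, $\Gamma$ has infinite image in $\Aut(C)$, and the smooth fibers are not ruled.

Fix finite subgroups $G_i\subset\Gamma$ such that the least index of an abelian subgroup of $G_i$ tends to infinity. Take $Y\to C^\circ$ as in Lemma~\ref{lem:model}, and let $F=Y_t$ be a very general fiber. The pullback of $K_Y$ extends to $X$, so
\begin{equation}\label{eq:h0}
h^0(F,mK_F)\leqslant1\quad\text{for all }m\in\ZZ.
\end{equation}
Also, $F$ is not ruled over a curve of genus at least $2$. Otherwise the ratio of two meromorphic sections of $f_*\Omega^1_{X/C}$ would be a meromorphic function that is non-constant on $F$.

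\begin{lemma}\label{lem:chi0}
One has $\ct(F)\ne0$.
\end{lemma}

\begin{proof}
Suppose that $\ct(F)=0$. Then $F$ is polycyclic, or a Hopf surface, or a $\PP^1$-bundle over an elliptic curve. In the first case put $Z=Y$.

In the last case \eqref{eq:h0} leaves two possibilities. The bundle comes from the sum of $\OOO$ and a non-torsion line bundle of degree $0$, or from the non-split extension of $\OOO$ by $\OOO$. So in each of the last two cases some system $|-mK_F|$ consists of a single non-zero divisor, supported on disjoint smooth elliptic curves. These curves are cut out by a reduced $\Gamma$-invariant divisor $D\subset Y$ that comes from a divisor on $X$. After shrinking $C^\circ$, the map $D\to C^\circ$ is a family. Let $Z$ be the circle bundle of real rays in the normal bundle of $D$.

In all cases $Z\to C^\circ$ is a fiber bundle with polycyclic fibers. An element of $\Gamma$ acts on $Z$ wherever it acts on $Y$ by an isomorphism. If it has finite order and is trivial on a component of the restriction of $Z$ to a circle in $C^\circ$, then it is trivial, by the identity theorem and linearization at a fixed point.

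Let $C=\PP^1$. Up to bounded index, $\bar G_i$ is cyclic and fixes a point. Then $G_i$ acts on the restriction of $Z$ to a small invariant circle around this point. These polycyclic manifolds have finitely many homeomorphism types, because $C\setminus C^\circ$ is finite. Passing to the stabilizer of a component, we get a contradiction with Lemma~\ref{lem:poly}.

Let $C$ be elliptic. The fibers of $Y$ contain no rational curves. By Lemmas~\ref{lem:mero}(2) and~\ref{lem:glue}, the families $Y$ and $D$, and hence $Z$, extend equivariantly over $C$. The extension of $Z$ is polycyclic, which again contradicts Lemma~\ref{lem:poly}.
\end{proof}

\begin{lemma}\label{lem:dense}
The curve $C$ is elliptic, the image of $\Gamma$ in $\Aut(C)$ contains a group of translations that is dense in the classical topology, and $F$ is not K\"ahler.
\end{lemma}

\begin{proof}
Let $G\subset G_i$ be a subgroup whose image $\bar G$ is generated by the image of one element $g$. We claim that $G$ has an abelian subgroup of index bounded independently of $i$.

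By Theorem~\ref{thm:surf}(2), the group $G\cap\Gamma_f\subset\Aut(F)$ has a normal abelian subgroup of bounded index $m$ with a fixed point. The $m$-th powers of elements of $G\cap\Gamma_f$ generate a subgroup $H$. It is normal in $G$, abelian, of bounded index in $G\cap\Gamma_f$, and $F^H\neq\varnothing$. The number of components of $F^H$ is bounded. Indeed, by Smith theory the fixed locus of an element of prime order has bounded total Betti number, and a non-trivial automorphism of a curve of genus $g'$ has at most $2g'+2$ fixed points.

Compose $g\colon Y_t\to Y_{gt}$ with an $H$-equivariant smooth trivialization of $Y$ along a path from $gt$ to $t$. We get a diffeomorphism of $F$ that normalizes $H$ in the same way as $g$ does. Its $r$-th power preserves a component of $F^H$, for some bounded $r$. Tangent representations of $H$ are constant along paths of fixed points. So $g^r$ permutes the two characters of a faithful tangent representation of $H$, and $g^{2r}$ centralizes $H$. The subgroup $\langle g^{2r},H\rangle$ proves the claim.

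It follows that the least index of a cyclic subgroup of $\bar G_i$ tends to infinity. So $C$ is elliptic, and $\bar G_i\supset C[n_i]$ with $n_i\to\infty$. In particular, $F$ is not ruled. If $F$ were K\"ahler, the groups $G_i\cap\Gamma_f$ would have bounded order by Theorem~\ref{thm:FL}. Since $\Aut(C)$ is strongly Jordan, this would contradict the choice of the $G_i$.
\end{proof}

The remaining case includes fibers of class VII with $b_2>0$. We do not need any classification of these surfaces.

\begin{proposition}\label{prop:a1}
If $\ab(X)=1$ and $\Gamma$ is not Jordan, then $X$ is exceptional.
\end{proposition}

\begin{proof}
We keep the assumptions made at the start of the section. A \emph{local model} at $s\in C$ is a family over a disc $V\ni s$ together with a bimeromorphic map to $X|_V$ over $V$. Translating $Y$ by $\Gamma$, we get a local model at every point. Its fibers are not ruled, so by Lemma~\ref{lem:mero}(1) the bimeromorphic type of the fiber over $s$ does not depend on the model. Let $\beta(s)$ be the second Betti number of the minimal surface of this type. The function $\beta$ is $\Gamma$-invariant.

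By Kodaira's stability theorem \cite{Kod}, a $(-1)$-curve in the central fiber can be contracted in the family after shrinking $V$. So there is a local model with minimal central fiber, and $\beta\leqslant\beta(s)$ near $s$. The set where $\beta$ is smallest is thus open and invariant. By Lemma~\ref{lem:dense} it is all of $C$. Hence every point has a local model all of whose fibers are minimal. From now on we use only such models.

If their fibers have $\ct=0$, then the models glue by Lemma~\ref{lem:mero}(2). We get a family over $C$, bimeromorphic to $X$, with a holomorphic action of $\Gamma$. Taking it as both $X$ and $Y$ contradicts Lemma~\ref{lem:chi0}. So the fibers satisfy $K^2\ne0$.

The transition map between two local models is an isomorphism on general fibers and contracts no fiber, and the same holds for its inverse. So it is an isomorphism in codimension one. Both canonical classes are non-negative on curves in fibers. By the negativity lemma their pullbacks to a common resolution coincide, cf.\ \cite[\S4]{Kol}. Therefore the higher direct images $R^j(K^{\otimes m})$ of the local models are canonically identified. They glue to coherent sheaves on $C$ with an action of $\Gamma$.

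Let $b$ bound the total Betti numbers of the fibers with coefficients in all fields. Let $\mathscr V$ be the direct sum of the above sheaves modulo torsion, for all $j$ and $0\leqslant m\leqslant2b+2$. We obtain a homomorphism from $\Gamma$ to the automorphism group of the projective manifold $\PP_C(\mathscr V\oplus\OOO)$. This group is Jordan, so the kernel contains an element $z$ of prime order.

The element $z$ acts non-trivially on a general fiber $F'$ of a local model. By base change, it acts trivially on $H^j(F',mK_{F'})$ for the above $m$. Its fixed locus has at most $b$ components, which are points and curves. The holomorphic Lefschetz formula gives
\[
\chi(\OOO_{F'})+\frac{m(m-1)}2K_{F'}^2=\sum_{\nu=1}^{b}(u_\nu+v_\nu m)\,\delta_\nu^m,\qquad 0\leqslant m\leqslant2b+2,
\]
where $u_\nu,v_\nu\in\CC$ and the roots of unity $\delta_\nu$ do not depend on $m$. The difference of the two sides satisfies a linear recurrence of order $2b+3$. Hence it vanishes for all $m\geqslant0$. This is absurd, since the left side grows quadratically and the right side at most linearly.
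\end{proof}

\section{Case $\ab(X)=0$}\label{s:a0}

Recall that in this case $X$ has finitely many prime divisors. As in \cite{PS20}, \emph{uniruled} means covered by rational curves that are parametrized by a compact space.

\begin{lemma}\label{lem:uniruled}
A uniruled threefold is fibred.
\end{lemma}

\begin{proof}
We may assume that $\ab(X)=0$. Let $Z$ be a compact irreducible subspace of the cycle space that parametrizes covering curves. For general $x\in X$, let $Z_x$ parametrize those through $x$. The components of $Z_x$ are Moishezon, because taking a high order jet at $x$ maps them generically finitely to a Grassmannian, cf.\ \cite{Ca}. If $\dim Z_x>0$, a curve in $Z_x$ sweeps out a divisor through $x$, which is impossible. So $\dim Z=2$. If $Z_x$ has more than one point, the curves that meet a general member sweep out a divisor containing it, which is also impossible. Hence $x\mapsto Z_x$ is a dominant meromorphic map to $Z$.
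\end{proof}

\begin{proposition}\label{prop:a0}
If $\ab(X)=0$ and $X$ is fibred, then $\Gamma$ is Jordan.
\end{proposition}

\begin{proof}
There is a fibration $\tau\colon X\to S$ onto a minimal surface with $\ab(S)=0$. Let $R$ be a general fiber and $\gamma\in\Gamma$. If $\tau\gamma(R)$ were a curve, its preimage under $\tau\gamma$ would contain a divisor through $R$. So $\tau$ is equivariant, and $\Gamma$ acts holomorphically on $S$.

We may assume that $\Gamma_\tau$ has finite subgroups of unbounded order, so that $R$ has genus at most $1$. Genus $1$ is covered by Proposition~\ref{prop:elliptic}. In genus $0$ apply Lemma~\ref{lem:P1}. The bundle $\LLL$ has no non-zero meromorphic section, since $\ab(X)=0$. So a subgroup of finite index in $\Gamma$ acts by meromorphic linear maps of $\LLL$ and preserves each of the finitely many curves on $S$. Taking the divisor of zeros and poles is then a homomorphism to a free abelian group. Hence the finite subgroups act holomorphically on $\LLL$. They act faithfully on the principal bundle $(\LLL\setminus0)/2^{\ZZ}$ under the elliptic curve $\CC^*/2^{\ZZ}$, and Lemma~\ref{lem:principal} applies.
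\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One implication is Lemma~\ref{lem:theta}. The other follows from Propositions~\ref{prop:a2}, \ref{prop:a1} and~\ref{prop:a0}.
\end{proof}

\section{The modified Euler characteristic}\label{s:euler}

Let $\ab(X)=0$. For a ruled prime divisor $D\subset X$ with resolution $\tilde D$, define a curve $\Omega_D$ as follows. If $D$ is not rational, $\Omega_D$ is the base of the ruling of $\tilde D$. If $D$ is rational, $\Omega_D$ is a copy of $\PP^1$. Put $\Omega=\bigsqcup\Omega_D$, so that
\[
e(X)=\ct(X)-\ct(\Omega).
\]
The group $\Aut(X)$ acts on $\Omega$; on the copies of $\PP^1$ it acts just by permuting them. There are equivariant maps of integral cohomology groups
\[
H^0(\Omega)\to H^2(X),\qquad H^1(\Omega)\to H^3(X),\qquad H^4(X)\to H^2(\Omega).
\]
They are given by the classes of the divisors, by the Gysin maps from $H^1(\Omega_D)=H^1(\tilde D)$, and by integration over the divisors. We call their kernels and cokernels, together with $H^j(X)$ for $j=0,1,5,6$, the \emph{residual groups} of $X$.

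\begin{lemma}\label{lem:residual}
The number $e(X)$, and the isomorphism types of the residual groups and of the torsion of $H^*(X)$, are bimeromorphic invariants.
\end{lemma}

\begin{proof}
By weak factorization \cite[Theorem 0.3.1]{AKMW}, it is enough to consider the blow up $\sigma\colon X_1\to X$ of a point or a smooth curve, with exceptional divisor $E$. It adds the component $\Omega_E$ to $\Omega$, and $H^j(X_1)\cong H^j(X)\oplus H^{j-2}(\Omega_E)$. For $j=2,3$, our map takes $H^{j-2}(\Omega_E)$ isomorphically to $\ker\sigma_*$, and on the quotients it induces the corresponding map for $X$. For $j=4$, it restricts on $\sigma^*H^4(X)$ to the map for $X$, and induces an isomorphism $H^4(X_1)/\sigma^*H^4(X)\to H^2(\Omega_E)$. Now use the snake lemma.
\end{proof}

Let $\mathcal G$ be the set of finite subgroups of $\Gamma$ that act holomorphically on some smooth model of $X$, and trivially on its residual groups modulo torsion. This set is closed under taking subgroups. By Lemma~\ref{lem:residual} and Minkowski's bound, every finite subgroup of $\Gamma$ has a subgroup of bounded index in $\mathcal G$. When discussing a group in $\mathcal G$, we write $X$ and $\Omega$ for such a model and its curve.

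The Lefschetz formula computes $\ct(X^H)-\ct(\Omega^H)$ only for cyclic $H\in\mathcal G$, and we need it for elementary abelian groups. We use the shifted cyclic subgroups of Dade and Carlson; compare \cite{AP} for homologically trivial actions.

Let $k$ be a field of odd characteristic $p$, and let $M$ be a finitely generated module over $k[x]/(x^p)$ with Jordan blocks of sizes $\lambda_j$. Let $n(M)$ be the number of blocks with $\lambda_j>p/2$, and put
\[
\ell(M)=\max_j\min(\lambda_j,p-\lambda_j),\qquad s(M)=\dim M-p\,n(M).
\]

\begin{lemma}\label{lem:blocks}
Let $0\to M'\to M\to M''\to0$ be exact. The value of $\ell$ on each term is at most the sum of its values on the other two. If all three values are less than $p/3$, then $s(M)=s(M')+s(M'')$.
\end{lemma}

\begin{proof}
The number $\ell(M)$ is the least $l$ such that multiplication by $x^l$ on $M$ vanishes in the stable module category. The sequence gives a distinguished triangle in this category, and the first assertion follows.

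Let $l<p/3$ bound the three values. The modules $x^lM'$ and $x^lM''$ are generated by $n(M')$ and $n(M'')$ elements. So $x^{2l}M$ lies in a submodule with $n(M')+n(M'')$ generators, and hence needs at most that many generators itself. It needs at least $n(M)$ generators, because $p-l>2l$. This gives $s(M)\geqslant s(M')+s(M'')$. Now pass to an exact sequence of syzygies. Up to free summands this replaces each $\lambda_j$ by $p-\lambda_j$. So it preserves $\ell$ and changes the sign of $s$, and we get the opposite inequality.
\end{proof}

\begin{proposition}\label{prop:smith}
There is a constant $p_0=p_0(X)$ such that for every prime $p>p_0$ and every elementary abelian $p$-group $H\in\mathcal G$ one has
\[
\ct(X^H)-\ct(\Omega^H)=e(X).
\]
\end{proposition}

\begin{proof}
Let $g_1,\dots,g_r$ be a basis of $H$, and let $t_1,\dots,t_r$ be a basis of $k=\mathbb F_{p^r}$ over $\mathbb F_p$. The element $x=\sum t_j(g_j-1)$ of $k[H]$ satisfies $x^p=0$. For a proper subgroup $H'$, the image of $x$ in the truncated polynomial algebra $k[H/H']$ is not in the square of the radical. So it can be taken as one of the variables, and $k[H/H']$ is free over $k[x]/(x^p)$. Thus a permutation module has $\ell\leqslant1$, and $s$ counts the fixed elements of its basis.

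Choose equivariant triangulations of $X$ and $\Omega$ in which a simplex is fixed pointwise by its stabilizer. The cochain modules are permutation modules, and so are $H^0(\Omega,k)$ and $H^2(\Omega,k)$. Take $p_0$ larger than the orders of all the torsion subgroups in Lemma~\ref{lem:residual}. Then the residual groups commute with passage to coefficients in $k$, and they become trivial modules.

Starting from these modules, an absolutely bounded number of short exact sequences produces, in turn, the cocycles, coboundaries and cohomology of $\Omega$, the images of our three maps, the cohomology of $X$, and the cocycles and coboundaries of $X$. By Lemma~\ref{lem:blocks}, $\ell$ is bounded on all of them by an absolute constant. So for large $p_0$ the function $s$ is additive on all these sequences, and
\[
\ct(X^H)-\ct(\Omega^H)=\sum_j(-1)^j\Big(s\big(H^j(X,k)\big)-s\big(H^{j-2}(\Omega,k)\big)\Big).
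\]
The right side is a signed sum of the values of $s$ on the residual groups. On these $s=\dim$, and the same signed sum of dimensions equals $\ct(X)-\ct(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
We begin with two observations.

First, there is an absolute constant $J$ with the following property: a finite subgroup of $\Aut(X)$ that fixes a point of $X\sqcup\Omega$ has an abelian subgroup of index at most $J$ with three generators. For a point of $X$ this is Jordan's theorem. For a point of $\Omega_D$, the group acts on an equivariant resolution $\tilde D$, and it is enough to find a point of $\tilde D$ fixed by a subgroup of absolutely bounded index. If $D$ is rational, use Theorem~\ref{thm:surf}(3). Otherwise the group preserves a fiber of the ruling. This is a tree of rational curves, so the group preserves one of its nodes or components, and the assertion follows.

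Second, suppose that a $q$-group $Q$ normalizes $H$, that $HQ\in\mathcal G$, and that $\ct(X^H)-\ct(\Omega^H)=e(X)$. The smallest size of a $Q$-orbit in $X^H\sqcup\Omega^H$ divides both Euler characteristics. Since $e(X)\neq0$, there is a subgroup $Q_0\subset Q$ of index at most $|e(X)|$ such that $HQ_0$ fixes a point of $X\sqcup\Omega$.

Taking $H=1$, we see that every group of prime power order in $\mathcal G$ has an abelian subgroup of index at most $J|e(X)|$ with three generators. By the theorem of Mundet i Riera and Turull \cite{MT}, it now suffices to find abelian subgroups of bounded index with three generators in the groups $P\rtimes Q\in\mathcal G$, where $P$ is a $p$-group, $Q$ is a $q$-group, and $p\ne q$. Enlarge $p_0$ so that $p_0\geqslant J|e(X)|$.

Let $p\leqslant p_0$. The group $P$ has a bounded number $d$ of generators, and $Q/C_Q(P)$ embeds into $\GL_d(\mathbb F_p)$. So $P\times C_Q(P)$ has bounded index, and we apply the prime power case to both factors.

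Let $p>p_0$. Then $P$ is abelian with three generators. Let $H$ be its $p$-torsion subgroup. By Proposition~\ref{prop:smith} and the two observations, $HQ_0$ has an abelian subgroup of index at most $J$ with three generators. Since $p>J$, this subgroup is $H\times Q_1$, where $Q_1\subset Q$ has index at most $J|e(X)|$. An automorphism of $P$ of order prime to $p$ that is trivial on $H$ is trivial. So $P\times Q_1$ is the required subgroup.
\end{proof}

\end{document}
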